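# A short proof of the null limit law for the Chapman–Kolmogorov test of the Markov hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained derivation of the asymptotic null distribution of the transition density test of Aït-Sahalia, Fan and Jiang. After linearization, one spanning-tree count bounds all cumulants of the statistic and identifies the terms that determine its mean and variance. The published theorem needs two repairs, and we show by example that it fails without either. Its centering omits two covariance terms, and its assumptions do not control the intermediate state. We prove the repaired theorem for the same statistic and a slightly wider range of bandwidths.

## 1. Introduction

The two-step transition density of a Markov process is determined by its one-step density through the Chapman–Kolmogorov equation. Both densities can be estimated from one discretely sampled path, so the equation can be checked against data. Aït-Sahalia, Fan and Jiang [1] built a test on this observation. Their main result, Theorem 1 of [1], states that a squared distance $T_1$ between two estimators of the two-step density is asymptotically normal.

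The proof in [1] reduces $T_1$ to a third-order $U$-statistic, separates its diagonals and applies Hoeffding decompositions to the pieces. It rests on seven lemmas proved in a supplement, among them a central limit theorem for a degenerate $U$-statistic. It also uses a bias argument from [2] and a moment inequality from [7]. Later tests of the Markov property, such as [4] and [15], use other statistics, and we know of no other proof for $T_1$. Limit theorems for second-order degenerate $U$-statistics (see, e.g., [8] and [12]) address only the last step of that argument.

We leave the third-order sum undecomposed and bound its cumulants directly. If $h$ is the order of the bandwidths, every cumulant is $O(h^{-2})$ up to logarithms, while the standard deviation has order $h^{-1}$. Normality follows. The same bound takes care of the smoothing bias and of the evaluation of the estimators at the data points. The only limit theorem used is the method of moments.

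The tools are classical. Separating distant observations of a $\beta$-mixing sequence is due to Yoshihara [14]. Graph expansions of moments and cumulants appear in [10] and [11], and spanning-tree bounds in [6]. The closest work in method is [13], which applies the approach of [11] to $U$- and $V$-statistics of $\beta$-mixing sequences. Its criterion involves the supremum of the kernel and is not satisfied here.

Section 2 defines the statistic. Section 3 states the theorem and explains the two differences from the published version. Section 4 contains the proof.

## 2. Nonparametric estimation and the test statistic

Let $X_1,\dots,X_{n+2}$ be equally spaced observations of a real-valued process. Put
$$Y_i=X_{i+1},\qquad Z_i=X_{i+2},\qquad \xi_i=(X_i,Y_i,Z_i),\qquad U_i=(X_i,Z_i).$$
A generic triple is written $\xi=(X,Y,Z)$. Let $\pi$ be the stationary density and $p(y|x)$ the one-step transition density. Under the Markov hypothesis the two-step density is
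$$r(z|x)=\int p(z|y)p(y|x)\,dy .$$

The estimators are the local linear ones of [5], with kernels $W,K$ and bandwidths $h_1,h_2,h_3,b_1,b_2$. Write $f_b=b^{-1}f(\cdot/b)$, $\mathbf v(t)=(1,t)^\top$, $\mathbf e=(1,0)^\top$ and $h_0=b_1$. For $a=0,1,3$, let
$$\mathbf W_a(x',x)=W_{h_a}(x'-x)\,\mathbf v\Big(\frac{x'-x}{h_a}\Big),\qquad 
\hat S_a(x)=\frac1n\sum_{j=1}^n\mathbf W_a(X_j,x)\,\mathbf v\Big(\frac{X_j-x}{h_a}\Big)^{\!\top},$$
where $Y_j$ replaces $X_j$ when $a=0$. The one-step, direct two-step and indirect two-step estimators are
$$
\begin{aligned}
\hat p_1(z|y)&=\mathbf e^\top\hat S_0(y)^{-1}\,\frac1n\sum_k\mathbf W_0(Y_k,y)K_{b_2}(Z_k-z),\\
\hat p_2(z|x)&=\mathbf e^\top\hat S_1(x)^{-1}\,\frac1n\sum_j\mathbf W_1(X_j,x)K_{h_2}(Z_j-z),\\
\hat r(z|x)&=\mathbf e^\top\hat S_3(x)^{-1}\,\frac1n\sum_j\mathbf W_3(X_j,x)\,\hat p_1(z|Y_j).
\end{aligned}
$$
For a weight function $w$, with $w_i=w(U_i)$, the statistic of [1] is
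$$T_1=\sum_{i=1}^n w_i\{\hat p_2(Z_i|X_i)-\hat r(Z_i|X_i)\}^2 .$$
Terms with zero weight are omitted from all these sums.

## 3. Asymptotic properties

### 3.1. Assumptions

The first seven conditions are those of [1], less some requirements that we do not need.

**(A1)** The sequence $\{X_i\}$ is strictly stationary and has time-homogeneous transition densities.

**(A2)** $W$ and $K$ are symmetric, compactly supported, Lipschitz probability densities.

**(A3)** The weight $w\ge0$ is continuous and not identically zero. Its support $\Omega^*$ is compact, with projections $\Omega^*_x$ and $\Omega^*_z$.

**(A4)** The $\beta$-mixing coefficients satisfy $\beta(k)=O(e^{-\lambda k})$ for some $\lambda>0$.

**(A5)** The densities $r(z|x)$ and $\pi(x)$ are positive and twice continuously differentiable for $(x,z)$ in a neighborhood of $\Omega^*$.

**(A6)** The densities of the pairs $(X_1,X_k)$, $k>1$, have a common bound.

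**(A7)** All bandwidths have the same order as $h=h_1$, with $nh^3\to\infty$ and $nh^5\to0$.

In [1], (A7) requires $nh^3/\log n\to\infty$.

The estimator $\hat r$ evaluates $\hat p_1$ at the intermediate states $Y_j$, so regularity is needed there as well. Let $I$ and $I'$ be compact neighborhoods of $\Omega^*_x$ and $\Omega^*_z$, which may be taken as small as we like. Let $J_0=\{y:p(y|x)>0\text{ for some }x\in I\}$.

**(B)** There is a finite union $J$ of disjoint, nondegenerate closed intervals, possibly unbounded, that contains $J_0$ and every state within some fixed distance of it, such that:

- $\pi$ is Lipschitz on $J$;
- $p(z|y)$ has bounded continuous derivatives of orders $0,1,2$ for $(y,z)\in J\times I'$;
- $p(y|x)$ is continuous and at most $C\pi(y)^6$ for $(x,y)\in I\times J$.

The proof in [1] takes expansions that hold uniformly for $(y,z)\in\Omega^*$ and applies them at $y=Y_j$. It thus tacitly confines the intermediate states to a compact set on which the densities are smooth and $\pi$ is positive. In that situation (B) holds automatically.

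Condition (B) also permits unbounded intermediate states. It holds for an Ornstein–Uhlenbeck process whose squared lag-one correlation exceeds $5/6$. For the null model simulated in [1], this number is about $0.99$. We do not claim that the exponent $6$ is sharp.

### 3.2. Asymptotic null distribution

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2$. Define
$$V(x,z)=\operatorname{Var}\{p(z|Y)\mid X=x\},\qquad V^*(x,z)=\int\frac{p(y|x)^2\,p(z|y)}{\pi(y)}\,dy .$$
With $r=r(z|x)$ and all integrals taken in $dx\,dz$, set
$$\Omega_{11}=\int wr^2,\qquad \Omega_{12}=\Omega_{14}=\int wr^3,\qquad \Omega_{13}=\int wr\,(V+r^2),$$
$$\Omega_{15}=\int wr\,\pi(x)V^*,\qquad \Omega_2=\int w^2r^4 .$$

**Theorem 1.** *Suppose that $\{X_i\}$ is Markov and that (A1)–(A7) and (B) hold. Then $T_1$ is well defined with probability tending to one, and*
$$(T_1-\mu)/\sigma_1\xrightarrow{\ \mathcal D\ }\mathcal N(0,1),$$
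*where $\sigma_1^2=2\Omega_2\|W*W\|^2\|K*K\|^2/(h_1h_2)$ and*
$$
\begin{aligned}
\mu={}&\frac{\Omega_{11}\|W\|^2\|K\|^2}{h_1h_2}-\frac{\Omega_{12}\|W\|^2}{h_1}+\frac{(\Omega_{13}-\Omega_{14})\|W\|^2}{h_3}+\frac{\Omega_{15}\|K\|^2}{b_2}\\
&-2(\Omega_{13}-\Omega_{14})\langle W_{h_1},W_{h_3}\rangle-2\Omega_{15}\langle K_{h_2},K_{b_2}\rangle .
\end{aligned}\tag{1}
$$
*Moreover, with $r_1=2\mu/\sigma_1^2$ and $a_n=r_1\mu$, we have $r_1T_1\overset{a}{\sim}\chi^2_{a_n}$. That is, $a_n\to\infty$ and $(r_1T_1-a_n)/\sqrt{2a_n}\xrightarrow{\mathcal D}\mathcal N(0,1)$.*

### 3.3. Comparison with the published statement

*The centering.* The constant $\mu_1$ of [1] is the first line of (1), apart from a misprint. The square in the function $s^*$ that defines $\Omega_{15}$ there belongs on the other factor.

The second line of (1) comes from the covariance of $\hat p_2$ and $\hat r$, and it has the same order as $\sigma_1$. In [1], two of the three leading sums are shifted by one time step. The covariance is then lost in the assertion $E\psi^*(i,j)=0$, which fails when $|i-j|=1$.

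For an example, take independent uniform observations on $[0,1]$, equal bandwidths and $\Omega^*\subset(0,1)^2$. Every $\Omega_{1j}$ equals $\int w$, with or without the misprint. Theorem 1 gives
$$\frac{T_1-\mu_1}{\sigma_1}\xrightarrow{\ \mathcal D\ }\mathcal N\Big(-\frac{\sqrt2\,\|K\|^2\int w}{\|w\|\,\|W*W\|\,\|K*K\|},\,1\Big),$$
so the published centering is incorrect. In this example
$$\mu=\Big(\frac{\|W\|^2\|K\|^2}{h^2}-\frac{\|W\|^2}{h}-\frac{\|K\|^2}{h}\Big)\int w .$$
The signs agree with the $k^2-k-k+1$ degrees of freedom for independence in a $k\times k$ table, whereas the last sign is positive in $\mu_1$. The correction leaves $\sigma_1$ and the leading orders of $r_1$ and $a_n$ unchanged.

*The intermediate state.* Condition (B) cannot simply be deleted. Let $\psi(y)=1/2$ for $y\le1/2$ and $\psi(y)=-1/2$ otherwise. On $[0,1]$ take $p(y|x)=1+\psi(x)\psi(y)$, with $\Omega^*\subset(0,1/2)^2$ and all bandwidths equal to $h=n^{-2/9}$. The assumptions of Theorem 1 of [1] hold.

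All densities here are bounded, so the proof of Lemma 3 and the net argument of Section 4.2 apply to the centered kernel averages. They show that each average is uniformly within $o_p(h)$ of its mean. Hence $\hat p_2=r+o_p(h)$ and $\hat p_1(z|y)=1+\frac12(W_h*\psi)(y)+o_p(h)$. Uniformly on $\Omega^*$, this gives
$$\hat p_2-\hat r=\frac14\int_0^1\psi\,(\psi-W_h*\psi)+o_p(h)=\frac h4\int_0^\infty tW(t)\,dt+o_p(h).$$
Thus $T_1$ has order $nh^2=n^{5/9}$, while $\mu$ and $\mu_1$ have order $n^{4/9}$. The conclusion fails with either centering.

## 4. Technical proofs

Throughout, $n$ is large and $C$ denotes constants that do not depend on $n$ or on time indices. Choose $C_0$ so that every scaled kernel is supported in $[-C_0h,C_0h]$.

By (A5) and $\pi(z)=\int\pi(x)r(z|x)\,dx$, we may assume that $\pi$ is bounded below on $I\cup I'$ and bounded above on $I$. It is also bounded on $J$, being Lipschitz and integrable there. Put
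$$m=\lceil\log^2n\rceil,\qquad \tau=(hn^{-1/5})^{1/2},\qquad G=\{y\in J_0:\pi(y)\ge\tau\}.$$
By (A7),
$$(nh^2)^{-1}\le h,\qquad nh^6\le h,\qquad h=o(\tau),\qquad n\tau^5\to0,\qquad \tau\ge n^{-4/15}.$$
Also, every power of $m$ is $o(h^{-1/2})$.

Let $S_a=E\hat S_a$, and define the deterministic weights $L_a(x',x)=\mathbf e^\top S_a(x)^{-1}\mathbf W_a(x',x)$. For $a=1,3$ and $x\in\Omega_x^*$, Taylor's formula gives $\mathbf e^\top S_a^{-1}=(1/\pi,\,-h_a\pi'/\pi^2)+O(h^2)$. Therefore
$$L_a(x',x)=\frac{W_{h_a}(x'-x)}{\pi(x')}\{1+O(h^2)\}.\tag{2}$$

Now let $y\in G$. Every state $y'$ with $|y'-y|\le C_0h$ lies in the same interval of $J$ as $y$, and $\pi(y')/\pi(y)\in[1/2,2]$. That interval contains $[y-C_0h,y]$ or $[y,y+C_0h]$. So the smallest eigenvalue of $S_0(y)$ is at least $\pi(y)/C$, and
$$|L_0(y',y)|\le C\,W_{b_1}(y'-y)/\pi(y),\qquad E|L_0(Y,y)|\le C.\tag{3}$$

For $u=(x,z)\in\Omega^*$ and $y\in G$, define the residuals from the tangent lines,
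$$
\begin{aligned}
\varepsilon_1(u,\xi)&=K_{h_2}(Z-z)-r(z|x)-(X-x)\,\partial_xr(z|x),\\
\varepsilon_3(u,\xi)&=p(z|Y)-r(z|x)-(X-x)\,\partial_xr(z|x),\\
\varepsilon_0(y,z,\xi)&=K_{b_2}(Z-z)-p(z|y)-(Y-y)\,\partial_yp(z|y),
\end{aligned}
$$
and their kernel averages
$$A_a(u)=\frac1n\sum_j\mathbf W_a(X_j,x)\varepsilon_a(u,\xi_j)\quad(a=1,3),\qquad A_0(y,z)=\frac1n\sum_k\mathbf W_0(Y_k,y)\varepsilon_0(y,z,\xi_k).$$
When the regressor is within $C_0h$ of $x$ or $y$, respectively, Taylor's formula and the Chapman–Kolmogorov equation give
$$E(\varepsilon_1|X)=O(h^2),\qquad E(\varepsilon_3|X)=O(h^2),\qquad E(\varepsilon_0|Y)=O(h^2).\tag{4}$$

### 4.1. Technical lemmas

Sort a list of time indices, repetitions included, and cut it at every gap larger than $m$. Call the pieces *clusters*, and call an index *lone* if it forms a cluster by itself. There are $O(n^cm^{N-c})$ lists of fixed length $N$ with $c$ clusters.

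**Lemma 1.** *Split a list of fixed length into groups, with indices in different groups more than $m$ apart. Making the corresponding groups of $\xi$'s independent changes their joint law by $O(\beta(m-2))$ in total variation.*

*Proof.* Detach the clusters one at a time, starting with the latest. By the definition of $\beta$, each step costs at most $\beta(m-2)$. So both laws are within $O(\beta(m-2))$ of the law under which all clusters are independent. ∎

Our integrands and our numbers of terms are bounded by powers of $n$, while $\beta(m-2)$ decays faster than any power of $n$. We therefore use Lemma 1 without displaying its error.

The next lemma bounds products of kernels. For times $s,t$, put
$$
\begin{aligned}
\kappa_{s,t}&=1+h^{-1}\,\mathbf 1\{X_s,X_t\in I\cup I',\ |X_s-X_t|\le C_0h\},\\
\kappa^*_{s,t}&=1+\{h\pi(X_s)\}^{-1}\,\mathbf 1\{X_{s-1}\in I,\ X_s\in G,\ |X_s-X_t|\le C_0h\}.
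\end{aligned}
$$
Regard either factor as an edge $(s,t)$. Loops and repeated edges are allowed.

**Lemma 2.** *Consider a product of $N$ such factors, at most two of them starred. If $M$ of its edges form a forest, its expectation is $O(h^{M-N})$.*

*Proof.* Multiply out. A term that retains the second summand on $N'$ edges carries the factor $h^{-N'}$. A spanning forest of the retained edges has $M'\ge M-(N-N')$ edges. It suffices to show that the rest of the term has expectation $O(h^{M'})$. This is trivial if at most one variable occurs in it.

Otherwise list the variables that occur in time order. By the Markov property, their joint density is the product of the densities of successive pairs, divided by $\pi$ at each interior variable. If no starred edge is retained, this density is bounded on the relevant compact set, by (A6). Integrating the forest from its leaves then gives $O(h)$ for each edge.

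For a retained starred edge $(s,t)$, the pair $(X_{s-1},X_s)$ has density at most $C\pi(X_s)^6$, and $\pi(X_t)\ge\pi(X_s)/2$. Each such $s$ accounts for at most five factors $1/\pi(X_s)$: one for $X_s$, and two for each starred edge starting at $s$, from its weight and its other end. The integrand is therefore at most $C\prod_s\pi(X_s)$ times the indicators, the product being over the distinct such $s$.

Root each tree at such an $s$ if it contains one, and integrate from the leaves as before. Every remaining variable carries a factor $\pi$ or is confined to $I\cup I'$, so its integral is bounded. ∎

**Lemma 3.** *Let $\bar f(\theta)$ be an entry of $\hat S_a-S_a$, with $d=h^{-1}$, or an entry of $A_a$, with $d=h^{-2}$. Its argument ranges over $\Omega^*$ if $a=1,3$ and over $G\times\Omega_z^*$ if $a=0$. Let $\theta$ and $g\in[0,n^2]$ be functions of $(\xi_i,\xi_j)$, with $\theta$ in this range wherever $g\ne0$. For each fixed integer $\ell\ge1$,*
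$$E\{g\,\bar f(\theta)^{2\ell}\}\le C(1+Eg)(d/n)^\ell .$$

*Proof.* For fixed $\theta$, write $\bar f=n^{-1}\sum_kf_k$, where $f_k$ is a function of $\xi_k$. Then
$$|f_k|\le Cd,\qquad E|f_k|\le C,\qquad E|f_kf_{k'}|\le Chd\quad(k<k').$$
For $\hat S_a-S_a$, the last bound follows from (A6). For $A_a$, bound the earlier residual by $C/h$, integrate the later residual using the Markov property, and then apply (A6) to the two regressors.

By (4), $|Ef_k|\le Ch^2\le C\sqrt{d/n}$, so we may center the $f_k$. Deleting the terms with $k$ within $m$ of $i$ or $j$ changes $\bar f$ by $O(md/n)=o(\sqrt{d/n})$. Expand the $2\ell$th power of what remains. By Lemma 1, we may treat $\theta$ and $g$ as fixed and the clusters as independent.

Lists with a lone index contribute nothing. Lists with $c<\ell$ clusters contribute $O\{m^{2\ell}(d/n)^{2\ell-c}\}=o\{(d/n)^\ell\}$. The remaining lists consist of $\ell$ pairs and contribute at most $Cn^{-2\ell}(nd+nmhd)^\ell\le C(d/n)^\ell$. ∎

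### 4.2. Preliminaries

We reduce $\hat p_2-\hat r$ to an average of functions of one $\xi_j$. Write $\|f\|_n^2=\sum_iw_if(U_i)^2$, so that $T_1=\|\hat p_2-\hat r\|_n^2$.

(i) *Replacing the design matrices by their means.* Let $\delta_a=|\hat S_a-S_a|$. With probability tending to one, the following both hold:

- $Y_j\in G$ for every $j\le n$ with $X_j\in I$;
- $\delta_1,\delta_3\le n^{-3/10}$ on $\Omega_x^*$, and $\delta_0\le n^{-3/10}$ on $G$.

The first statement fails with probability at most $Cn\int_{\{\pi<\tau\}}\pi^6\le Cn\tau^5$. For the second, note that $(nh)^{-1/2}\le n^{-1/3}$. Apply Markov's inequality and Lemma 3, with $g=1$ and $\ell$ large, on a maximal $n^{-2}$-separated subset of $\Omega_x^*$ or $G$. Such a set has $O(n^3)$ points, since $\pi\ge\tau/2$ on at least one side of each point, up to distance $n^{-2}$. The bound extends to all points because the matrices have Lipschitz constants $O(h^{-2})$.

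On this event the matrices needed for $T_1$ are invertible, since $n^{-3/10}=o(\tau)$. More precisely, $|\hat S_a^{-1}|\le C/\pi$ and $|\hat S_a^{-1}-S_a^{-1}|\le C\delta_a/\pi^2$. Local linear fits reproduce linear functions, so we have the identity
$$\hat p_2-\hat r=\mathbf e^\top\hat S_1^{-1}A_1-\mathbf e^\top\hat S_3^{-1}\Big\{A_3+\frac1n\sum_j\mathbf W_3(X_j,x)\mathbf 1_G(Y_j)\,\mathbf e^\top\hat S_0(Y_j)^{-1}A_0(Y_j,z)\Big\}.$$

Let $D(u)$ be the right-hand side with each $\hat S_a$ replaced by $S_a$, and put
$$g_{ij}=w_iW_{h_3}(X_j-X_i)\mathbf 1_G(Y_j)\pi(Y_j)^{-4}.$$
On the same event $n^{-1}\sum_jW_{h_3}(X_j-x)\le C$, so the Cauchy–Schwarz inequality gives
$$\|\hat p_2-\hat r-D\|_n^2\le C\sum_{a=1,3}\sum_iw_i\,\delta_a(X_i)^2|A_a(U_i)|^2+\frac Cn\sum_{i,j}g_{ij}\{\delta_3(X_i)^2+\delta_0(Y_j)^2\}|A_0(Y_j,Z_i)|^2 .$$

If $i\notin\{j,j+1\}$, the factorization in Lemma 2 bounds the density of $(X_i,X_j,Y_j)$ by $C\pi(Y_j)^5$ on $I\times I\times G$. Hence $Eg_{ij}\le C$. The same holds for $i=j+1$ by (A6), because then $Y_j=X_i\in I$. Finally, $Eg_{jj}\le C/h$.

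By Cauchy–Schwarz and Lemma 3 with $\ell=2$, a term of the form $g\,\delta^2|A|^2$ has expectation at most $C(1+Eg)/(n^2h^3)$. Summing, we obtain
$$\|\hat p_2-\hat r-D\|_n^2=O_p\{(nh^3)^{-1}\}=o_p(1).\tag{5}$$

(ii) *Projecting the double sum.* The part of $D$ that involves $A_0$ is $-n^{-2}\sum_{j,k}H_u(\xi_j,\xi_k)$, where
$$H_u(\xi,\xi')=L_3(X,x)\mathbf 1_G(Y)L_0(Y',Y)\,\varepsilon_0(Y,z,\xi').$$
Following [9], let $H'_u$ and $H''_u$ be the means of $H_u$ over its second and its first argument, respectively. Let $\bar H_u$ be the mean over both, taken independently. Then
$$\tilde H_u(\xi,\xi')=H_u(\xi,\xi')-H'_u(\xi)-H''_u(\xi')+\bar H_u$$
has mean zero in each argument, and
$$D(u)=\frac1n\sum_j\phi(u,\xi_j)-R(u),\qquad R(u)=\frac1{n^2}\sum_{j,k}\tilde H_u(\xi_j,\xi_k),$$
$$\phi(u,\xi)=L_1(X,x)\varepsilon_1(u,\xi)-L_3(X,x)\varepsilon_3(u,\xi)-H'_u(\xi)-H''_u(\xi)+\bar H_u .$$

By (2)–(4), $H'_u=O(h)$ and $\bar H_u=O(h^2)$. Moreover,
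$$H''_u(\xi)=q_n(x,Y)K_{b_2}(Z-z)+O(1),\qquad q_n(x,y)=E\{L_3(X,x)\mathbf 1_G(Y)L_0(y,Y)\}.$$
Here $q_n$ and the $O(1)$ term are uniformly bounded, by (3) and $p(y|x)\le C\pi(y)$.

If $y$ is interior to $J$ and $\pi(y)>0$, then $L_0(y,y')=W_{b_1}(y-y')\{1+o(1)\}/\pi(y)$, and the restriction $\pi\ge\tau$ is eventually inactive near $y$. At states outside $J$, both $q_n(x,\cdot)$ and $p(\cdot|x)$ vanish. Hence
$$q_n(x,y)\to p(y|x)/\pi(y)\quad\text{for $\pi$-almost every }y.\tag{6}$$

Collecting terms, $\phi=\phi_1-\phi_2-\phi_3+O(1)$ uniformly, where
$$
\begin{aligned}
\phi_1&=L_1(X,x)K_{h_2}(Z-z),\\
\phi_2&=L_1(X,x)\,r(z|x)+L_3(X,x)\{p(z|Y)-r(z|x)\},\\
\phi_3&=q_n(x,Y)K_{b_2}(Z-z).
\end{aligned}\tag{7}
$$
Set all these functions to zero for $u\notin\Omega^*$. We then have
$$|\phi(U_i,\xi_j)|\le C\kappa_{i,j}\,\kappa_{i+2,j+2},\qquad \sup_u|E\phi(u,\xi)|\le Ch^2,\tag{8}$$
$$|\tilde H_{U_i}(\xi_j,\xi_k)|\le C\kappa_{i,j}\,\kappa^*_{j+1,k+1}\,\kappa_{i+2,k+2}.\tag{9}$$

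(iii) *Discarding $R$.* Expand
$$E\|R\|_n^2=n^{-4}\sum_{i,j,k,j',k'}E\{w_i\tilde H_{U_i}(\xi_j,\xi_k)\tilde H_{U_i}(\xi_{j'},\xi_{k'})\}.$$
Lists in which one of $j,k,j',k'$ is lone contribute nothing. The others have at most three clusters, and we apply Lemma 2 to the six edges supplied by (9).

Lists with one cluster contribute $O(m^4n^{-3}h^{-6})=o(1)$. With two clusters some edge is not a loop, so the contribution is $O(m^3n^{-2}h^{-5})=o(1)$.

With three clusters, $i$ is lone and the other indices form two pairs. The edges then contain a forest of the following size.

- Suppose $j$ and $k$ lie in different clusters. The three edges in (9) are disjoint. If $(j',k')\ne(j,k)$, we get a forest of four edges by adding $(i,j')$ when $j'\ne j$, and $(i+2,k'+2)$ otherwise.
- Suppose $j$ and $k$ lie in the same cluster. The four edges $(i,j)$, $(i,j')$, $(i+2,k+2)$, $(i+2,k'+2)$ form a forest unless $j=k+2$ and $j'=k'+2$. In that case, replacing the last edge by $(j+1,k+1)$ gives a forest.

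So the lists with $(j',k')=(j,k)$ contribute $O(n^{-1}h^{-3})$, and the rest contribute $O(m^2n^{-1}h^{-2})$. Thus $E\|R\|_n^2\to0$. By (5) and the triangle inequality,
$$\sqrt{T_1}=\sqrt Q+o_p(1),\qquad Q=\frac1{n^2}\sum_{i,j,k}F_{ijk},\qquad F_{ijk}=w_i\,\phi(U_i,\xi_j)\,\phi(U_i,\xi_k).\tag{10}$$

### 4.3. Proof of Theorem 1

(i) *One bound for all cumulants.* In $F_{ijk}$, call $i$ the *head*, $j$ and $k$ the *feet*, and $(i,j)$ and $(i,k)$ the *links*. By multilinearity, the $\ell$th cumulant of $Q$ is
$$\operatorname{cum}_\ell(Q)=n^{-2\ell}\sum\operatorname{cum}(F_{i_1j_1k_1},\dots,F_{i_\ell j_\ell k_\ell}).$$
Consider a list with $c$ clusters and $\nu$ lone feet. Its $2\ell$ links define a multigraph on the clusters. If this graph is disconnected, the $F$'s fall into two groups that may be treated as independent, and their joint cumulant vanishes.

Otherwise choose a spanning tree, which has $c-1$ links. By (8), each link $(i,j)$ gives the two edges $(i,j)$ and $(i+2,j+2)$. The edges coming from the tree form a forest. Indeed, the link at a leaf cluster gives two pendant edges, which can be removed, and so on inductively.

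The joint cumulant is a fixed linear combination of products of moments, with each $F$ occurring once in each product. Bound such a product as follows.

1. Integrate out the lone feet. Their links belong to the tree, and each gives $O(h^2)$ by (8).
2. Bound each of the $2\ell-c+1$ links outside the tree by $Ch^{-2}$.
3. In each moment, the remaining links contribute $O(1)$, by Lemma 2.

The lists with given $c$ and $\nu$ therefore contribute at most
$$Cn^{-2\ell}\,n^cm^{3\ell-c}\,h^{2\nu}h^{-2(2\ell-c+1)}=Cm^{3\ell-c}\,h^{-2}\,(nh^2)^{c-2\ell}h^{2\nu}.\tag{11}$$
Every cluster contains a head, is a lone foot, or contains at least two feet. Hence
$$c\le\ell+\nu+(2\ell-\nu)/2=2\ell+\nu/2,$$
and $(nh^2)^{c-2\ell}h^{2\nu}\le(nh^6)^{\nu/2}\le h^{\nu/2}$. It follows that
$$\operatorname{cum}_\ell(Q)=O(m^{3\ell}h^{-2})\qquad\text{for every }\ell.\tag{12}$$

(ii) *The variance.* Take $\ell=2$. By (11), lists with $\nu\ge1$ or $c\le3$ contribute $o(h^{-2})$. In the remaining connected lists $(i,j,k,i',j',k')$, both heads are lone, and the feet pair off across the two triples in one of two symmetric ways. Say the pairs are $\{j,j'\}$ and $\{k,k'\}$. By (8), $EF_{ijk}\,EF_{i'j'k'}=O(h^8)$, so only $E(F_{ijk}F_{i'j'k'})$ matters.

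If $j\ne j'$, seven of the eight edges form a forest. To see this, take the four edges from the links $(i,k)$ and $(i',k')$, and attach three distinct times among $j,j',j+2,j'+2$ as leaves. The case $k\ne k'$ is the same. By Lemma 2, these lists contribute $O(m^2/h)$.

If $j=j'$ and $k=k'$, the edges form two disjoint four-cycles. By (7),
$$|(\phi-\phi_1)(U_i,\xi_j)|\le C(\kappa_{i,j}+\kappa_{i+2,j+2}).$$
A factor $\phi-\phi_1$ thus breaks one cycle, so replacing each $\phi$ by $\phi_1$ costs $O(1/h)$. Writing $P(du)=\pi(x)r(z|x)\,dx\,dz$, we obtain
$$\operatorname{Var}Q=\{2+o(1)\}\iint w(u)w(u')\,[E\{\phi_1(u,\xi)\phi_1(u',\xi)\}]^2\,P(du)P(du')+o(h^{-2}).$$
By (2), the inner expectation equals, uniformly on $\Omega^*\times\Omega^*$,
$$\{r(z|x)/\pi(x)+o(1)\}\,(W*W)_{h_1}(x-x')\,(K*K)_{h_2}(z-z').$$
Therefore $\operatorname{Var}Q=\sigma_1^2\{1+o(1)\}$.

(iii) *The mean.* Take $\ell=1$. Four kinds of lists contribute $o(1/h)$.

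- Those with two lone feet contribute $O(nh^4)$, by (11).
- Those with one lone foot contribute $O(m)$, by (11).
- Those with one cluster contribute $O\{n^{-1}(h^{-4}+m^2h^{-3})\}$, by Lemma 2, since some edge is not a loop unless $i=j=k$.
- Those with $i$ lone and $0<|j-k|\le m$ contribute $O(m)$, since their four edges form a forest.

There remain $n^2\{1+O(m/n)\}$ lists with $i$ lone and $j=k$. Hence
$$EQ=\int w(u)\,E\phi(u,\xi)^2\,P(du)+o(1/h).\tag{13}$$
The quantities $E|\phi_1|$, $E|\phi_2|$, $E|\phi_3|$ and $E|\phi_2\phi_3|$ are bounded, so
$$E\phi^2=E\phi_1^2+E(\phi_2^2-2\phi_1\phi_2)+E(\phi_3^2-2\phi_1\phi_3)+O(1).$$

We evaluate the three terms, abbreviating $r=r(z|x)$ and $L_a=L_a(X,x)$. By (2), (A5) and the symmetry of the kernels,
$$E\phi_1^2=\frac r{\pi(x)}\|W_{h_1}\|^2\|K_{h_2}\|^2+O(1).$$
Next, $E(\phi_1|X,Y)=L_1p(z|Y)+O(h)$. Completing the square gives
$$
\begin{aligned}
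E(\phi_2^2-2\phi_1\phi_2)&=E\big[(L_3-L_1)^2\{p(z|Y)-r\}^2-L_1^2\,p(z|Y)^2\big]+O(1)\\
&=\frac{\|W_{h_3}-W_{h_1}\|^2\,V-\|W_{h_1}\|^2(V+r^2)}{\pi(x)}+o(1/h).
\end{aligned}
$$
Finally, integrating first over $Z$ and then using (6),
$$E(\phi_3^2-2\phi_1\phi_3)=\{\|K_{b_2}\|^2-2\langle K_{h_2},K_{b_2}\rangle\}\,V^*+o(1/h).$$

The last two limits follow from dominated convergence, since $q_n$ and $p(z|y)$ are bounded and $p(y|x)\le C\pi(y)$. Their errors are also uniformly $O(1/h)$, so they may be integrated over $u$. Substituting in (13) gives $EQ=\mu+o(1/h)$.

(iv) *Conclusion.* Both $\sigma_1h$ and $\mu h^2$ are bounded away from zero and infinity. By (ii) and (iii), the first two cumulants of $(Q-\mu)/\sigma_1$ tend to $0$ and $1$. By (12), its $\ell$th cumulant is $O(m^{3\ell}h^{\ell-2})\to0$ for $\ell\ge3$. All its moments therefore converge to those of $\mathcal N(0,1)$, which implies convergence in distribution ([3], Theorem 30.2).

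In particular $Q=O_p(h^{-2})$, so (10) gives $T_1-Q=o_p(1/h)=o_p(\sigma_1)$. This proves the normal limit for $T_1$. Lastly, $a_n=2\mu^2/\sigma_1^2\to\infty$ and $(r_1T_1-a_n)/\sqrt{2a_n}=(T_1-\mu)/\sigma_1$, which proves the $\chi^2$ statement. ∎
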